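\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
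\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the motion of thin light loops immersed in a three dimensional incompressible perfect fluid with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study several rigid bodies moving in a three dimensional perfect fluid with vorticity, when each body collapses onto a massless closed curve with fixed circulation. No symmetry is assumed. In the plane the corresponding limit is the vortex-wave system \cite{GLS2}. In space the answer depends on the initial positions, because the Kutta--Joukowski force does not detect the screw motions of a loop about a certain axis. If the loops start from a nondegenerate minimum of the interaction energy with respect to these motions, we prove convergence, with a rate, to a three dimensional vortex-wave system. For an open set of other positions the loops oscillate infinitely fast, and the limit is an averaged system in which their position is a probability measure without atoms. The case of one massive loop was treated in \cite{GMeS}.
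\end{abstract}
\tableofcontents

\section{Introduction}

This paper deals with $N\geq1$ rigid bodies surrounded by an incompressible perfect fluid filling the rest of $\R^3$, in the limit where both their thickness and their mass tend to zero.

Let $\Gamma_1,\dots,\Gamma_N$ be smooth oriented simple closed curves, with unit tangent $\tau$. We assume that none of them is a circle, and that their vector areas $\frac12\oint_{\Gamma_i}x\times\tau\,ds$ are not zero. This holds for generic curves of any knot type, and for all planar curves except circles. We write $\Gamma^\rho$ for the set of points at distance at most $\rho$ from a curve $\Gamma$. In its reference position, the $i$-th body is a smooth compact domain $\cS_i^\eps$ which retracts by deformation onto $\Gamma_i$ and satisfies
\begin{equation}\label{shape}
\Gamma_i^{c_0\eps}\subset\cS_i^\eps\subset\Gamma_i^{\eps},
\end{equation}
with $c_0\in(0,1]$ fixed. The cross-sections are otherwise arbitrary.

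Let $G$ be the group of direct isometries of $\R^3$, with the distance given by a norm on affine maps, and let $\g\simeq\R^6$ be the space of rigid vector fields $\zeta(x)=\ell+r\times x$. The position of the bodies is $q^\eps(t)\in G^N$, and their velocity is $\xi^\eps(t)\in\g^N$, where $\xi_i^\eps=(q_i^\eps)'\circ(q_i^\eps)^{-1}$. They occupy the sets $\cS_i^\eps(t):=q_i^\eps(t)\cS_i^\eps$, and the fluid, of density $1$, occupies the complement $\cF^\eps(t)$. The system is the following.

\medskip\noindent\textbf{Fluid equations:}
\begin{equation}\label{Euler}
\partial_tu^\eps+(u^\eps\cdot\nabla)u^\eps+\nabla\pi^\eps=0,\qquad\div u^\eps=0\qquad\text{in }\cF^\eps(t).
\end{equation}
\textbf{Solid equations:}
\begin{equation}\label{Newton}
\frac{d}{dt}\int_{\cS_i^\eps(t)}\varrho_i^\eps\,\xi_i^\eps\cdot\zeta\,dx=\int_{\partial\cS_i^\eps(t)}\pi^\eps\,n\cdot\zeta\,d\sigma\qquad\text{for all }\zeta\in\g.
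\end{equation}
\textbf{Boundary conditions:}
\begin{equation}\label{BC}
u^\eps\cdot n=\xi_i^\eps\cdot n\ \text{ on }\partial\cS_i^\eps(t),\qquad u^\eps(t)\in L^2(\cF^\eps(t)).
\end{equation}
\textbf{Initial data:}
\begin{equation}\label{ID}
q^\eps(0)=q_0,\qquad\xi^\eps(0)=\xi_0,\qquad u^\eps|_{t=0}=u_0^\eps.
\end{equation}
The normal $n$ points into the bodies, and $\varrho_i^\eps$ is the density carried by the $i$-th body. Taking for $\zeta$ a translation or a rotation in \eqref{Newton} gives the balance of linear or angular momentum. The data depend on $\eps$ as follows.

\medskip\noindent\textbf{Mass.} We assume $c_0m^\eps\eps^{-2}\leq\varrho_i^\eps\leq m^\eps\eps^{-2}$, where $m^\eps>0$ tends to $0$ at an arbitrary rate. The masses are thus of order $m^\eps$. We set
\begin{equation*}
\delta:=\sqrt{m^\eps+\eps^2},
\end{equation*}
which is of order $\eps$ for bodies of fixed density.

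\medskip\noindent\textbf{Initial position and vorticity.} A pair $(q,\om)$, with $q\in G^N$ and $\om\in L^2(\R^3)$ divergence free and compactly supported, is \emph{admissible} if the sets $q_1\Gamma_1,\dots,q_N\Gamma_N,\supp\om$ are pairwise disjoint. It is \emph{$\kappa$-admissible} if these sets lie in $B(0,1/\kappa)$, their mutual distances are at least $\kappa$, and $\|\om\|_{L^2}\leq1/\kappa$. We fix an admissible pair $(q_0,\om_0)$ with $\om_0\in H^3(\R^3)$.

\medskip\noindent\textbf{Circulations and initial velocities.} We fix $\xi_0\in\g^N$ and nonzero numbers $\gamma_1,\dots,\gamma_N$. Then $u_0^\eps$ is the divergence free field with curl $\om_0$ which satisfies \eqref{BC} and has circulation $\gamma_i$ along the small meridian circles around the $i$-th body.

\medskip
At fixed $\eps$ the Cauchy problem is solved by classical arguments, given in Appendix~\ref{AppCauchy}. The fluid vorticity $\om^\eps$ is always extended by $0$ in the bodies.

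\begin{Theorem}\label{ThCauchy}
Let $(q_0,\om_0)$ be $\kappa$-admissible and $\eps\leq\eps_0(\kappa)$. Then \eqref{Euler}--\eqref{ID} has a unique local classical solution with $q^\eps$ of class $C^2$ and $\om^\eps$ continuous in $H^3$. It conserves the circulations and the total kinetic energy. It can be continued as long as $(q^\eps,\om^\eps)$ is $\kappa$-admissible and $\|\om^\eps\|_{H^2}$ is bounded.
\end{Theorem}

We now introduce the limit objects. For a divergence free distribution $j$ with compact support, let
\begin{equation*}
\cA[j]:=\frac1{4\pi|x|}*j,\qquad K[j]:=\curl\cA[j].
\end{equation*}
Let $j_i(q)$ be the vector measure $\gamma_i\tau\,ds$ on $q_i\Gamma_i$, and $j(q):=\sum_ij_i(q)$. The velocity felt by the $i$-th loop and the interaction energy are
\begin{equation}\label{DefV}
U_i:=K\Big[\om+\sum_{k\neq i}j_k(q)\Big],\qquad
\cV(q,\om):=\sum_i\int\cA[\om]\cdot dj_i(q)+\sum_{i<k}\int\cA[j_k(q)]\cdot dj_i(q).
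\end{equation}
The linear and angular impulses of the loops are
\begin{equation}\label{DefMu}
P_i:=\frac12\int x\times dj_i(q),\qquad L_i:=-\frac12\int|x|^2\,dj_i(q),\qquad\mu(q):=(P_i,L_i)_{1\leq i\leq N}.
\end{equation}
By assumption $P_i\neq0$. The rigid fields $P_i$ and $L_i+P_i\times x$ generate the translations along, and the rotations about, a line which we call the \emph{axis} of the $i$-th loop. Moving each loop by such a screw motion produces the \emph{leaf}
\begin{equation*}
\cL(q)=\{\tilde q\in G^N:\ \mu(\tilde q)=\mu(q)\}\simeq(\R\times\mathbb S^1)^N,
\end{equation*}
see Subsection~\ref{SubGeom}. The flows of these $2N$ fields give coordinates $s=(s_a)_{1\leq a\leq2N}$ on a leaf, and we write $\nabla_s=(\partial_a)_a$ for the corresponding derivatives.

An admissible pair $(q,\om)$ is \emph{balanced} if $\nabla_s\cV(q,\om)=0$. It is \emph{stable} if moreover $\nabla_s^2\cV(q,\om)$ is positive definite. Our first main result concerns stable data.

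\begin{Theorem}\label{Th1}
Assume that $(q_0,\om_0)$ is stable. Then the following system has a unique maximal solution $(q,\om)\in C^2([0,T^*);G^N)\times C^0([0,T^*);H^3)$ which is stable at each time.

\medskip\noindent\textbf{Fluid equation:}
\begin{equation}\label{LimF}
\partial_t\om+(u\cdot\nabla)\om=(\om\cdot\nabla)u,\qquad u=K[\om+j(q)].
\end{equation}
\textbf{Loop equations}, where $\xi_i:=q_i'\circ q_i^{-1}$:
\begin{equation}\label{LimS}
\oint_{q_i\Gamma_i}(\xi_i-U_i)\times\tau\,ds=0,\qquad\oint_{q_i\Gamma_i}x\times\big((\xi_i-U_i)\times\tau\big)\,ds=0.
\end{equation}
\textbf{Initial conditions:} $q(0)=q_0$ and $\om(0)=\om_0$.

\medskip\noindent
For every $T<T^*$ there is $C>0$ such that, for $\eps$ small, the solution of \eqref{Euler}--\eqref{ID} exists on $[0,T]$ and satisfies there
\begin{equation}\label{Rate}
|q^\eps-q|+\|\om^\eps-\om\|_{L^2}\leq C\delta,\qquad|\xi^\eps|\leq C.
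\end{equation}
Moreover, as $\eps\to0^+$,
\begin{itemize}
\item $q^\eps\to q$ weakly-$\star$ in $W^{1,\infty}(0,T)$,
\item $\om^\eps\to\om$ in $C^0([0,T];H^2(\R^3))$,
\item $u^\eps\to u$ locally uniformly away from the loops.
\end{itemize}
\end{Theorem}

Equations \eqref{LimS} say that the total Kutta--Joukowski force and torque on each loop vanish. They replace the law of the planar vortex-wave system of Marchioro and Pulvirenti \cite{MP}, by which a point vortex follows the surrounding velocity. As a linear system for $\xi_i\in\R^6$ they have rank four, whatever the shape of the loop, and they are solvable exactly when $(q,\om)$ is balanced. The two missing components of $\xi_i$ are determined by the requirement that the pair stay balanced.

Our second main result describes what happens for other data. Let $E_0:=\cV(q_0,\om_0)$. We say that $(q_0,\om_0)$ is \emph{trapped} if $q_0$ has a compact neighborhood $\cQ$ in $G^N$ such that $(q,\om_0)$ is admissible for all $q\in\cQ$ and
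\begin{equation}\label{Trap}
\cV(\cdot,\om_0)>E_0\quad\text{on }\partial\cQ\cap\cL(q_0).
\end{equation}
It is \emph{regularly trapped} if, in addition, $(q,\om_0)$ is not balanced for any $q\in\cQ\cap\cL(q_0)$ with $\cV(q,\om_0)=E_0$.

\begin{Theorem}\label{Th2}
\emph{(i)} If $(q_0,\om_0)$ is not balanced, there are $c,C>0$ such that, for $\eps$ small, $|q^\eps(t_\eps)-q_0|\geq c$ at some time $t_\eps\leq C\delta$.

\emph{(ii)} If $(q_0,\om_0)$ is trapped, there are $T,C>0$ such that the solutions exist on $[0,T]$ for $\eps$ small. Every sequence $\eps\to0$ has a subsequence along which $\om^\eps\to\om$ in $C^0([0,T];H^2)$, $\mu(q^\eps)\to y$ uniformly, and
\begin{equation*}
\int_0^Tf(t,q^\eps(t))\,dt\longrightarrow\int_0^T\!\!\int f(t,q)\,d\nu_t(q)\,dt\qquad\text{for all continuous }f,
\end{equation*}
where $\nu_t$ is a probability measure on the leaf $\mu^{-1}(y(t))$. The limit satisfies
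\begin{equation}\label{Avg}
\partial_t\om+(u\cdot\nabla)\om=(\om\cdot\nabla)u,\qquad u=K\Big[\om+\int j(q)\,d\nu_t(q)\Big],
\end{equation}
\begin{equation}\label{Avg2}
y_i'=\int\Big(\int U_i\times dj_i(q),\ \int x\times(U_i\times dj_i(q))\Big)\,d\nu_t(q).
\end{equation}
There is a constant positive definite matrix $\mathsf g$ such that, for almost every $t$, $\nu_t$ is the $q$-marginal of a probability measure which is invariant under the Hamiltonian system
\begin{equation}\label{Bounce}
\dot s=\mathsf g^{-1}p,\qquad\dot p=-\nabla_s\cV(q,\om(t))\qquad(t\text{ frozen})
\end{equation}
and is supported in $\{|\frac12p\cdot\mathsf g^{-1}p+\cV(q,\om(t))-E_0|\leq Ct\}$.

\emph{(iii)} If $(q_0,\om_0)$ is regularly trapped, $T$ can be chosen so that $\nu_t$ has no atom for almost every $t$. In particular no subsequence of $(q^\eps)$ converges in measure on any subinterval of $(0,T)$.
\end{Theorem}

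Both behaviors occur for all curves and circulations.

\begin{Proposition}\label{ProData}
There is a stable pair $(\bar q,\om_0)$ with $\om_0\in C_c^\infty$. Near any stable pair $(\bar q,\om_0)$, the positions $q_0$ for which $(q_0,\om_0)$ is stable form a submanifold of dimension $4N$, and all the other positions are regularly trapped.
\end{Proposition}

\begin{Remark}
In the plane, the rigid motions which preserve the impulses of a point vortex are the rotations about that point, and they do not move it. This is why no balance condition appears in \cite{GLS2}.
\end{Remark}

\begin{Remark}
We do not claim that the limit in Theorem~\ref{Th2} is unique, since \eqref{Bounce} has many invariant measures in general. Circles, vorticity touching the loops, and the dynamics after a loss of stability are not treated.
\end{Remark}

In the plane, Glass, Lacave and Sueur obtained the limit of a small body in a fluid with vorticity, first for a massive body \cite{GLS1} and then for a light one \cite{GLS2}. Bounded domains and several bodies were handled in \cite{GMuS,GS}. In space, the forces between thin rigid rings with circulation were computed formally by Kirchhoff \cite{Ki}; see also \cite[Chapter VI]{Lamb}. The closest rigorous result is that of Glass, Meyer and Sueur \cite{GMeS}. They consider one loop with circular cross-section whose inertia does not vanish, with or without vorticity, and obtain Newton's equations with a lift force. To our knowledge, the only earlier massless limit for filaments in space is due to Meyer \cite{Me}. It concerns axisymmetric irrotational flows and rings which are allowed to change their length.

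The skew form behind \eqref{LimS} is the restriction to rigid motions of the form of Marsden and Weinstein \cite{MW}, and its rank reflects the classical geometry of the Euclidean group. Our plan, a normal form followed by a modulated energy, comes from \cite{GLS2,GMuS}. There the modulation is obtained by inverting the gyroscopic term, which is not possible here. We use instead Kelvin's impulse \cite{Lamb} and a relative energy in the spirit of \cite{Br}. The description of fast variables by weak limits and invariant measures follows ideas of \cite{AV,Bo}. The three time scales $\delta^2$, $\delta$ and $1$ of the problem are analogous to the gyration, bounce and drift of a charged particle \cite{No}.

\section{Structure of the proof}

We regard $\mu$ as an element of the dual of $\g^N$, through $\langle\mu,\zeta\rangle=\sum_i(P_i\cdot\ell_i+L_i\cdot r_i)$. For $\zeta\in\g^N$ and a function $f$ on $G^N$, let $D_\zeta f(q)$ be the derivative of $f$ when each $q_i$ is moved by the flow of $\zeta_i$, and let $Df$ be the linear form $\zeta\mapsto D_\zeta f$. For a compact set $\cC$, we denote by $L^2_\sigma(\cC)$ the space of divergence free fields of $L^2(\R^3)$ supported in $\cC$.

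\medskip\noindent\textbf{First step. A normal form.}
The circulation flow around the $i$-th body alone, extended by $0$ inside, has for curl a surface measure $j_i^\eps(q)$, see Subsection~\ref{SubFields}. Replacing $j_i$ by $j_i^\eps$ in the definitions above gives $j^\eps$, $U_i^\eps$, $\cV^\eps$ and $\mu^\eps$. We set
\begin{equation*}
\cH^\eps(q,\om):=\cV^\eps(q,\om)+\tfrac12\|K[\om]\|_{L^2}^2.
\end{equation*}
The superscript $0$ refers to the limit objects.

\begin{Proposition}\label{ProNF}
Let $\kappa>0$. For $\eps\leq\eps_0(\kappa)$, consider a solution which is $\kappa$-admissible on $[0,T]$. There are symmetric matrices $\cM^\eps(q)$, constant in the frames of the bodies, with $c\delta^2\leq\cM^\eps\leq C\delta^2$, and a $C^1$ function $y^\eps(t)$ such that $\delta|\xi^\eps|\leq C$ and, with $R:=\delta^2(1+|\xi^\eps|)$,
\begin{align}
y^\eps&=\mu^\eps(q^\eps)+\cM^\eps(q^\eps)\xi^\eps+O(\eps^2),\label{NF1}\\
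(y^\eps)'&=-D\cV^\eps(q^\eps,\om^\eps)+O(R),\label{NF2}\\
u^\eps&=K[\om^\eps+j^\eps(q^\eps)]+O(R),\label{NF3}\\
\cK^\eps+\cH^\eps(q^\eps,\om^\eps)&=\cH^\eps(q_0,\om_0)+O(\delta^2),\qquad\cK^\eps:=\tfrac12\langle\cM^\eps\xi^\eps,\xi^\eps\rangle.\label{NF4}
\end{align}
The remainder in \eqref{NF3} is measured in $C^4$ at distance at least $\kappa/4$ from the loops. The constants do not depend on $\eps$ or $T$.
\end{Proposition}

\noindent\textbf{Second step. Modulated energy estimates.}
The energy only gives $|\xi^\eps|\leq C/\delta$. Near a stable solution we gain the missing factor $\delta$.

\begin{Proposition}\label{ProME}
Let $(q,\om)$ be the solution of Theorem~\ref{Th1} and $T<T^*$. There is $\eta>0$ such that, for $\eps$ small, the following holds. Let $\cC(t)$ be the closed $\eta$-neighborhood of $\supp\om(t)$. If
\begin{equation}\label{Boot}
|q^\eps-q|\leq\eta,\qquad\|\om^\eps-\om\|_{H^2}\leq\eta,\qquad\supp\om^\eps(t)\subset\cC(t)
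\end{equation}
on $[0,T']\subset[0,T]$, then \eqref{Rate} holds on $[0,T']$, with $C$ independent of $\eps$ and $T'$.
\end{Proposition}

Theorem~\ref{Th1} follows by a continuation argument.

\medskip\noindent\textbf{Third step. Fast oscillations.}
For general data, the quantities $|P_i|^2$ and $P_i\cdot L_i$, evaluated at $y^\eps$, provide momenta for the motion along the leaves.

\begin{Proposition}\label{ProFast}
Let $\cQ\subset G^N$ and $\cC\subset\R^3$ be compact sets such that, for $q\in\cQ$, the loops are disjoint from each other and from $\cC$. Assume that $\eps$ is small and that on $[0,T]\subset[0,1]$
\begin{equation}\label{Boot2}
q^\eps\in\cQ,\qquad\supp\om^\eps\subset\cC,\qquad\|\om^\eps\|_{H^3}\leq\|\om_0\|_{H^3}+1.
\end{equation}
Then there are constant symmetric matrices $\mathsf g^\eps$ with $c\leq\mathsf g^\eps\leq C$, and functions $p^\eps:[0,T]\to\R^{2N}$ with $|p^\eps|\leq C$ and $p^\eps(0)=O(\delta)$, with the following property. For every function $f(t,q,p,\om)$, $\om\in L^2_\sigma(\cC)$, which is bounded in $C^2$ on bounded sets,
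\begin{equation}\label{Fast}
\Big[f(\cdot,q^\eps,p^\eps,\om^\eps)\Big]_0^t=\frac1\delta\int_0^t(\cX^\eps f)(\cdot,q^\eps,p^\eps,\om^\eps)+O(t+\delta),
\end{equation}
where $\cX^\eps:=((\mathsf g^\eps)^{-1}p)\cdot\nabla_s-\nabla_s\cV\cdot\nabla_p$. The remainder depends on $f$ only through its $C^2$ bounds.
\end{Proposition}

Theorem~\ref{Th2} follows from suitable choices of $f$.

\section{Basic material}

In this section and the next two, $(q,\om)$ is $\kappa$-admissible and $\eps\leq\eps_0(\kappa)$. We write $\cS_i$ and $\cF$ for the bodies and the fluid domain in the position $q$, and $\cT:=\bigcup_i(q_i\Gamma_i)^{2\eps}$. By Alexander duality the meridians generate $H_1(\cF)$, so a curl free field in $\cF$ with zero circulations is a gradient.

\subsection{The impulse}\label{SubGeom}

The identities of this subsection hold for $\eps\geq0$, because they only use that $j_i^\eps(q)$ is divergence free and moves rigidly. By Cartan's formula, for a smooth field $A$,
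\begin{equation*}
D_\zeta\int A\cdot dj_i^\eps=\int(\curl A\times\zeta_i)\cdot dj_i^\eps.
\end{equation*}
A rigid field $\zeta=\ell+r\times x$ is the curl of $A_\zeta:=\frac12\ell\times x-\frac12|x|^2r$, and $\langle\mu^\eps,\zeta\rangle=\sum_i\int A_{\zeta_i}\cdot dj_i^\eps$. With $[\xi,\zeta]:=(\xi\cdot\nabla)\zeta-(\zeta\cdot\nabla)\xi=\curl(\zeta\times\xi)$, we obtain
\begin{align}
\langle D_\xi\mu^\eps,\zeta\rangle&=\sum_i\int(\zeta_i\times\xi_i)\cdot dj_i^\eps=\langle\mu^\eps,[\xi,\zeta]\rangle=-\langle D_\zeta\mu^\eps,\xi\rangle,\label{Skew}\\
D_\zeta\cV^\eps&=\sum_i\int(U_i^\eps\times\zeta_i)\cdot dj_i^\eps.\label{DV}
\end{align}
We also have $D_\xi D_\zeta-D_\zeta D_\xi=D_{[\xi,\zeta]}$. By \eqref{Skew} and \eqref{DV}, the loop equations \eqref{LimS} are equivalent to
\begin{equation}\label{LimMu}
\frac d{dt}\mu(q)=-D\cV(q,\om).
\end{equation}

For $\xi_i=\ell+r\times x$, formula \eqref{Skew} reads
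\begin{equation*}
D_\xi(P_i,L_i)=(r\times P_i,\ r\times L_i+\ell\times P_i).
\end{equation*}
Let $I_1,\dots,I_{2N}$ be the functions $\frac12|P_i|^2$ and $P_i\cdot L_i$ on the dual of $\g^N$. It follows that
\begin{equation}\label{Casimir}
I_a(\mu^\eps(q))\ \text{does not depend on }q.
\end{equation}
Since $P_i\neq0$, it also follows that the kernel of $D\mu(q)$ has for basis the $2N$ fields $k_a(q):=dI_a(\mu(q))$, that is, $P_i$ and $L_i+P_i\times x$. These fields are constant in the frames of the bodies, and $\partial_a=D_{k_a(q)}$. Thus $\mu$ is a submersion from $G^N$ onto a level set $\mathcal O$ of $(I_a)_a$, of dimension $4N$, and its fibers are the leaves. By skew-symmetry, the tangent space to $\mathcal O$ at $\mu(q)$ is the annihilator of the $k_a(q)$. Hence
\begin{equation}\label{Tangent}
D\cV(q,\om)\in T_{\mu(q)}\mathcal O\quad\Longleftrightarrow\quad(q,\om)\text{ is balanced}.
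\end{equation}

\subsection{Two lemmas on thin tubes}

Let $\Gamma$ be one of the loops $q_i\Gamma_i$ and $\Pi$ the nearest point projection onto $\Gamma$. Let $\chi_\eps$ be a cut-off function equal to $1$ on $\Gamma^{3\eps/2}$, supported in $\Gamma^{2\eps}$, with $|\nabla\chi_\eps|\leq C/\eps$.

\begin{Lemma}\label{LemCut}
Let $z$ be smooth and divergence free in $\Gamma^{2\eps}$. There is a smooth field $a[z]$, supported in $\Gamma^{2\eps}$ and vanishing on $\Gamma$, such that
\begin{equation*}
\curl a[z]=z\ \text{ in }\Gamma^{3\eps/2},\qquad\|\curl a[z]\|_{L^2}\leq C\eps\|z\|_{L^\infty(\Gamma^{2\eps})}.
\end{equation*}
\end{Lemma}

\begin{proof}
Let $h_\lambda(x):=\Pi x+\lambda(x-\Pi x)$ and $\tilde a(x):=\int_0^1(\partial_xh_\lambda)^T\big(z(h_\lambda(x))\times(x-\Pi x)\big)\,d\lambda$. A two-form pulled back by $h_0=\Pi$ vanishes, so the homotopy formula gives $\curl\tilde a=z$. Moreover $|\tilde a(x)|\leq C|x-\Pi x|\,\|z\|_{L^\infty}$. Hence $a[z]:=\chi_\eps\tilde a$ has a curl bounded by $C\|z\|_{L^\infty}$, and its support has volume $O(\eps^2)$.
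\end{proof}

\begin{Lemma}\label{LemFlux}
Let $v\in L^2(\R^3)$ be divergence free, and curl free in $\cF$ with circulations $c_i$. Let $j_c$ be the measure equal to $c_i\tau\,ds$ on $q_i\Gamma_i$. Then for every smooth field $A$,
\begin{equation}\label{Flux}
|\langle\curl v-j_c,A\rangle|\leq C\eps\|v\|_{L^2(\cT)}\|\curl A\|_{L^\infty(\cT)}.
\end{equation}
In particular $v-K[j_c]=O(\eps\|v\|_{L^2(\cT)})$ in $C^4$ at distance at least $\kappa/4$ from the loops.
\end{Lemma}

\begin{proof}
We may assume that $A$ has compact support. Let $\tilde A:=A-\sum_ia_i[\curl A]$, where $a_i$ is given by Lemma~\ref{LemCut} for the $i$-th loop. Then $\tilde A=A$ on the loops, and $\curl\tilde A$ has compact support in $\cF$. Since $v-K[j_c]$ is a gradient in $\cF$,
\begin{equation*}
\int v\cdot\curl\tilde A=\int K[j_c]\cdot\curl\tilde A=\int A\cdot dj_c.
\end{equation*}
The remaining term $\int v\cdot\curl(A-\tilde A)$ is estimated by Lemma~\ref{LemCut}. For the last assertion, note that $v=K[\curl v]$ and take for $A$ the Biot--Savart kernel and its derivatives, cut off near their pole.
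\end{proof}

\subsection{Some useful velocity fields}\label{SubFields}

\subsubsection*{Harmonic fields}
Let $H_i^\eps$ minimize the norm of $L^2(\R^3\setminus\cS_i)$ among the curl free fields with circulation $1$. It is divergence free and tangent to $\partial\cS_i$. We extend it by $0$ in $\cS_i$ and define
\begin{equation*}
j_i^\eps(q):=\gamma_i\curl H_i^\eps,\qquad\text{so that}\qquad\gamma_iH_i^\eps=K[j_i^\eps(q)].
\end{equation*}
The next proof matches an upper and a lower bound for the energy, a standard device for concentrated vortices (see for instance \cite{JS}).

\begin{Lemma}\label{LemH}
We have $\|H_i^\eps\|_{L^2((q_i\Gamma_i)^{2\eps})}\leq C$.
\end{Lemma}

\begin{proof}
Let $\Gamma=q_i\Gamma_i$. In a fixed tube $\Gamma^{\rho_0}$, use the arc length $l$ and polar coordinates $(\rho,\theta)$ in the normal planes. The volume element is $(1+O(\rho))\rho\,d\rho\,d\theta\,dl$. On a meridian circle of radius $\rho>2\eps$, the Cauchy--Schwarz inequality gives $\int|H_i^\eps|^2\rho\,d\theta\geq1/(2\pi\rho)$. Therefore
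\begin{equation*}
\int_{\R^3\setminus\Gamma^{2\eps}}|H_i^\eps|^2\geq\frac{|\Gamma|}{2\pi}|\ln\eps|-C.
\end{equation*}
Let $H:=K[j_i(q)]/\gamma_i$. In $\Gamma^{\rho_0}\setminus\Gamma$ we can write $H=\frac1{2\pi}\nabla\theta+\lambda\nabla l+\nabla\varphi$, with $\lambda$ constant and $\varphi$ single valued. If $\chi$ is a fixed cut-off function equal to $1$ near $\Gamma$, then $H-\nabla(\chi\varphi)$ is a competitor for $H_i^\eps$, of modulus $(2\pi\rho)^{-1}+O(1)$ near $\Gamma$. By \eqref{shape}, $\|H_i^\eps\|_{L^2}^2\leq\frac{|\Gamma|}{2\pi}|\ln\eps|+C$. We conclude by subtraction.
\end{proof}

Lemma~\ref{LemFlux}, applied to one body, now gives
\begin{equation}\label{jeps}
\Big|\int A\cdot d(j_i^\eps-j_i)\Big|\leq C\eps\|\curl A\|_{L^\infty((q_i\Gamma_i)^{2\eps})}.
\end{equation}
Let $\cC\subset B(0,1/\kappa)$ be a compact set at distance at least $\kappa/4$ from the loops. The quantities $\mu^\eps(q)$, $\cA[j^\eps(q)](x)$ for $x\in\cC$, and $\cV^\eps(q,\om)$ for $\om\in L^2_\sigma(\cC)$, are obtained by testing the measures $j_i^\eps$, taken in their reference positions, against kernels which depend smoothly on the parameters. Hence they are smooth, and \eqref{jeps} shows that
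\begin{equation}\label{Approx}
\mu^\eps-\mu,\quad\cA[j^\eps]-\cA[j],\quad\cV^\eps-\cV\quad\text{are }O(\eps),\text{ with all their derivatives.}
\end{equation}
For the same reason $U_i^\eps$ is uniformly bounded on $(q_i\Gamma_i)^{\kappa/2}$.

\subsubsection*{Kirchhoff fields and inertia}
Let $z=(z_i)_i$, with $z_i$ smooth and divergence free in $(q_i\Gamma_i)^{2\eps}$. We denote by $W[z]$ the divergence free field on $\R^3$ of least $L^2$ norm among those equal to $z_i$ in $\cS_i$ for every $i$. By Lemma~\ref{LemCut},
\begin{equation}\label{West}
\|W[z]\|_{L^2(\R^3)}\leq C\eps\|z\|_{L^\infty(\cT)}.
\end{equation}
By minimality,
\begin{equation}\label{Orth}
W[z]\text{ is orthogonal to the divergence free }L^2\text{ fields vanishing in the bodies.}
\end{equation}
Thus in $\cF$ it is the gradient of the finite energy solution of the Neumann problem with data $z_i\cdot n$. The total inertia matrix, genuine and added, is defined by
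\begin{equation*}
\langle\widetilde\cM^\eps(q)\xi,\zeta\rangle:=\sum_i\int_{\cS_i}\varrho_i^\eps\,\xi_i\cdot\zeta_i+\int_\cF W[\xi]\cdot W[\zeta].
\end{equation*}
Let $\cM^\eps(q)$ be the block diagonal matrix whose $i$-th block is the total inertia matrix of the $i$-th body alone in the fluid. It is constant in the frames of the bodies.

\begin{Lemma}\label{LemM}
We have $c\delta^2\leq\cM^\eps\leq C\delta^2$ and $\widetilde\cM^\eps=\cM^\eps+O(\eps^4)$.
\end{Lemma}

\begin{proof}
Let $W_i$ be the operator $W$ for the $i$-th body alone. The upper bound follows from \eqref{West}. By \eqref{shape} the genuine inertia is at least $cm^\eps$. For the added inertia, let $\varphi(x):=\chi_\eps(x)\,\xi_i(\Pi x)\cdot(x-\Pi x)$. Then $|\nabla\varphi|\leq C|\xi_i|$, and in $\cS_i$ we have $\nabla\varphi=\xi_i^\perp(\Pi x)+O(\eps|\xi_i|)$, where $\xi_i^\perp$ is the component normal to the loop. A closed curve tangent to a nonzero rigid field is a circle, so $\oint|\xi_i^\perp|^2ds\geq c|\xi_i|^2$. Since $\int W_i[\xi_i]\cdot\nabla\varphi=0$, we get for small $\eps$
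\begin{equation*}
c\eps^2|\xi_i|^2\leq\int_{\cS_i}\xi_i\cdot\nabla\varphi\leq C\eps|\xi_i|\,\|W_i[\xi_i]\|_{L^2(\R^3\setminus\cS_i)}.
\end{equation*}
This proves the lower bound.

Next, $W[\xi]=\sum_kW_k[\xi_k]-W[z]$ with $z_i:=\sum_{k\neq i}W_k[\xi_k]$. By Lemma~\ref{LemFlux} and \eqref{West}, $z_i=O(\eps^2|\xi|)$ near the $i$-th loop, so $\|W[z]\|_{L^2}\leq C\eps^3|\xi|$. Since $W_k[\xi_k]$ is curl free near the other loops, \eqref{Orth} gives
\begin{equation*}
\int_{\R^3}W[\xi]\cdot W[\zeta]=\sum_i\int_{\R^3}W[\xi]\cdot\curl a_i[\zeta_i]=\sum_i\int_{\R^3}W_i[\xi_i]\cdot W_i[\zeta_i]+O(\eps^4|\xi||\zeta|).
\end{equation*}
Adding $\sum_i\int_{\cS_i}(\varrho_i^\eps-1)\xi_i\cdot\zeta_i$ to both sides ends the proof.
\end{proof}

\subsubsection*{Decomposition of the velocity}
Let $u$ be the fluid velocity with vorticity $\om$, circulations $\gamma_i$ and boundary conditions \eqref{BC}, extended by $\xi_i$ in $\cS_i$. The field $\bar u:=K[\om+j^\eps(q)]$ has the same curl in $\cF$ and the same circulations, and equals $U_i^\eps$ in $\cS_i$. By uniqueness for the Neumann problem,
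\begin{equation}\label{Decomp}
u=\big(\bar u-W[U^\eps]\big)+W[\xi],
\end{equation}
and the term in parentheses vanishes in the bodies.

\section{First a priori estimates}

\subsection{Vorticity}
Consider the equation $\partial_t\om=\curl(u\times\om)$, with $\om$ divergence free and supported in a compact set $\cC$, and $u=K[\tilde\om]+v$, where $v$ is divergence free and of class $C^4$ near $\cC$. The support of $\om$ is transported by $u$. We have $\|\nabla K[\tilde\om]\|_{H^k}\leq C\|\tilde\om\|_{H^k}$ and $H^2\subset L^\infty$. The usual product and commutator estimates \cite[Chapter 3]{MB} therefore give
\begin{equation}\label{H3}
\frac d{dt}\|\om\|_{H^3}\leq C\big(\|\tilde\om\|_{H^2}+\|v\|_{C^4(\cC)}\big)\|\om\|_{H^3}+C\|\tilde\om\|_{H^3}\|\om\|_{H^2}.
\end{equation}
For two such solutions, $w:=\om_1-\om_2$ satisfies $\partial_tw=\curl(u_1\times w)+\curl((u_1-u_2)\times\om_2)$, so that
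\begin{equation}\label{L2}
\frac d{dt}\|w\|_{L^2}\leq C\|\nabla u_1\|_{L^\infty(\cC)}\|w\|_{L^2}+C\|\om_2\|_{H^3}\|u_1-u_2\|_{H^1(\cC)}.
\end{equation}
We also recall that $\|K[w]\|_{H^{k+1}}\leq C\|w\|_{H^k}$ for $k\geq0$, when $w$ is supported in a fixed ball.

\subsection{Energy}\label{SubEnergy}
By \eqref{Decomp} and \eqref{Orth},
\begin{equation*}
\|u\|_{L^2(\cF)}^2=\|W[\xi]\|_{L^2(\cF)}^2+\|\bar u\|_{L^2(\R^3)}^2-\|W[U^\eps]\|_{L^2(\R^3)}^2.
\end{equation*}
Expanding $\|\bar u\|^2$, we find that the total kinetic energy is
\begin{equation*}
\frac12\langle\widetilde\cM^\eps\xi,\xi\rangle+\cH^\eps(q,\om)+\frac12\sum_i\gamma_i^2\|H_i^\eps\|_{L^2}^2-\frac12\|W[U^\eps]\|_{L^2}^2.
\end{equation*}
The third term diverges as $\eps\to0$, but it does not depend on $q$. The last one is $O(\eps^2)$ by \eqref{West}, and $\cH^\eps$ is bounded. Conservation of energy and Lemma~\ref{LemM} give $\delta|\xi^\eps|\leq C$. Replacing $\widetilde\cM^\eps$ by $\cM^\eps$ then costs $O(\eps^4|\xi^\eps|^2)=O(\eps^2)$. As $\cK^\eps(0)=O(\delta^2)$, we obtain \eqref{NF4}. Note that $R\leq C\delta$.

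\section{Normal form. Proof of Proposition~\ref{ProNF}}

We drop the superscript $\eps$ on the solution. The bounds on $\cM^\eps$ and $\xi$, as well as \eqref{NF4}, are already proved. Estimate \eqref{NF3} follows from \eqref{Decomp}, \eqref{West} and Lemma~\ref{LemFlux} applied to $W[\xi-U^\eps]$.

\subsection{Expansion of the impulse}
Let $\chi_i$ be a cut-off function equal to $1$ on $(q_i\Gamma_i)^{\kappa/4}$ and supported in $(q_i\Gamma_i)^{\kappa/3}$, with derivatives bounded in terms of $\kappa$. For $\zeta\in\g^N$ let $b_i:=\curl(\chi_iA_{\zeta_i})$ and $b:=\sum_ib_i$. We define
\begin{equation}\label{Defy}
\langle y^\eps,\zeta\rangle:=\sum_i\int_{\cS_i}\varrho_i^\eps\,\xi_i\cdot\zeta_i+\int_\cF u\cdot b.
\end{equation}
An integration by parts gives $\int_{\R^3}\bar u\cdot b=\langle\mu^\eps,\zeta\rangle$. Moreover $b-W[\zeta]$ vanishes in the bodies. Hence \eqref{Decomp} and \eqref{Orth} yield the exact formula
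\begin{equation}\label{yexact}
\langle y^\eps,\zeta\rangle=\langle\mu^\eps(q)+\widetilde\cM^\eps(q)\xi,\zeta\rangle-\int_{\R^3}W[U^\eps]\cdot W[\zeta].
\end{equation}
In particular $y^\eps$ does not depend on the cut-off functions. With \eqref{West} and Lemma~\ref{LemM} we get \eqref{NF1}.

\subsection{Expansion of the force}
Near a given time we may keep $b$ fixed. By \eqref{Euler} and the transport formula,
\begin{equation}\label{Reynolds}
\frac d{dt}\int_\cF u\cdot b=-\sum_i\int_{\partial\cS_i}\pi\,n\cdot\zeta_i\,d\sigma+\int_\cF u\otimes u:\nabla b.
\end{equation}
Adding \eqref{Newton} removes the pressure:
\begin{equation}\label{yprime}
\langle(y^\eps)',\zeta\rangle=\int u\otimes u:\nabla b.
\end{equation}
Within distance $\kappa/4$ of the loops $\nabla b$ is skew-symmetric, so the integrand vanishes there. By \eqref{NF3} we may replace $u$ by $\bar u$, with an error $O(R)$.

On the support of $b_i$ write $\bar u=h+U$, with $h:=\gamma_iH_i^\eps$ and $U:=U_i^\eps$. There $U$ is smooth, divergence free and curl free. We compute the three resulting terms.

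\smallskip\noindent$\bullet$ We have $\int U\otimes U:\nabla b_i=-\frac12\int b_i\cdot\nabla|U|^2=0$.

\smallskip\noindent$\bullet$ The field $b_i-\zeta_i$ is divergence free, vanishes near $\cS_i$ and grows at most linearly, while $h=O(|x|^{-2})$. Therefore
\begin{equation*}
\int h\otimes h:\nabla b_i=\int h\otimes h:\nabla(b_i-\zeta_i)=-\frac12\int(b_i-\zeta_i)\cdot\nabla|h|^2=0.
\end{equation*}
$\bullet$ Since $\nabla U$ is symmetric and $h$ is divergence free in $\R^3$,
\begin{equation*}
\int(h\otimes U+U\otimes h):\nabla b_i=\int h\cdot\big(\curl(b_i\times U)+\nabla(b_i\cdot U)\big)=\int(\zeta_i\times U)\cdot dj_i^\eps.
\end{equation*}
By \eqref{DV} the sum over $i$ is $-D_\zeta\cV^\eps$. This proves \eqref{NF2} and Proposition~\ref{ProNF}.\qed

\section{Modulated energy and passage to the limit}

\subsection{The limit system}
Let $(q_0,\om_0)$ be stable, and let $\cC$ be a small compact neighborhood of $\supp\om_0$. By the implicit function theorem there is a smooth map $q_*(y,\om)$, defined near $(\mu(q_0),\om_0)$ in $\mathcal O\times L^2_\sigma(\cC)$, which gives the only balanced position near $q_0$ on the leaf $\mu^{-1}(y)$. This position is stable. By \eqref{LimMu} and \eqref{Tangent}, system \eqref{LimF}--\eqref{LimS} is locally equivalent to $q=q_*(y,\om)$ together with
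\begin{equation*}
y'=-D\cV(q_*,\om),\qquad\partial_t\om=\curl\big(K[\om+j(q_*)]\times\om\big),
\end{equation*}
where the right hand side of the first equation is tangent to $\mathcal O$. Lemma~\ref{LemCauchy} gives a unique local solution. As $(y,\om)$ is $C^1$ with values in $\mathcal O\times L^2$, $q$ is $C^1$. The equations then show that $(y,\om)$ is $C^2$ with values in $\mathcal O\times L^2$, so $q$ is $C^2$. This gives the maximal stable solution of Theorem~\ref{Th1}.

\subsection{Modulated energy. Proof of Proposition~\ref{ProME}}

Choose $\kappa$ such that $(q,\om)$ is $2\kappa$-admissible on $[0,T]$. For $\eta$ small, \eqref{Boot} implies that $(q^\eps,\om^\eps)$ is $\kappa$-admissible, and that $\cC(t)$ is at distance at least $\kappa$ from the loops in every position $\eta$-close to $q(t)$. We set
\begin{equation*}
w:=\om^\eps-\om,\qquad Y:=|q^\eps-q|+\|w\|_{L^2},\qquad Z:=|y^\eps-\mu(q)|^2+\|w\|_{L^2}^2.
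\end{equation*}
Let $\psi^\eps:=\cA[\om+j^\eps(q)]$. This field is built from the \emph{limit} solution, and $\curl\psi^0=u$. It represents the derivative of $\cH^\eps$ with respect to the vorticity at $(q,\om)$. The modulated energy is
\begin{equation*}
\cE:=\cH^\eps(q_0,\om_0)-\cH^\eps(q,\om)-\langle y^\eps-\mu^\eps(q),\xi\rangle-\int\psi^\eps\cdot w.
\end{equation*}
By \eqref{NF1} and \eqref{Approx}, $|\cE(0)|+Z(0)\leq C\delta^2$. We will use the bound
\begin{equation}\label{Rbound}
R\leq\delta^2+C\delta\sqrt{\cK^\eps}.
\end{equation}
The functionals $\Psi^\eps$ and $\Phi^\eps$ below are defined, at each time, for $\tilde q$ near $q(t)$ and $\tilde\om$ in a ball of $L^2_\sigma(\cC(t))$. By \eqref{Approx} they are uniformly bounded in $C^3$, and they differ from $\Psi^0$ and $\Phi^0$ by $O(\eps)$ in $C^1$.

\medskip\noindent\textbf{1.} \emph{Coercivity.} By \eqref{NF1} and \eqref{NF4},
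\begin{equation*}
\cE=\cK^\eps+\Psi^\eps(q^\eps,\om^\eps)-\Psi^\eps(q,\om)+O(R),
\end{equation*}
where
\begin{equation*}
\Psi^\eps(\tilde q,\tilde\om):=\cH^\eps(\tilde q,\tilde\om)-\langle\mu^\eps(\tilde q),\xi\rangle-\int\psi^\eps\cdot\tilde\om.
\end{equation*}
The point $(q,\om)$ is critical for $\Psi^0$. In the variable $\tilde\om$ this is the definition of $\psi^0$. In the variable $\tilde q$, \eqref{Skew} and \eqref{LimMu} give $D_\zeta\Psi^0=D_\zeta\cV+\langle D_\xi\mu,\zeta\rangle=0$.

On $\cL(q)\times\{\om\}$ the function $\Psi^0$ differs from $\cV$ by a constant. By stability, its Hessian at $(q,\om)$ is therefore positive definite on $\ker D\mu(q)\times\{0\}$, uniformly in $t\in[0,T]$. Since $D\mu$ has constant rank, for $\Lambda$ large the function
\begin{equation*}
\Psi^0(\tilde q,\tilde\om)-\Psi^0(q,\om)+\Lambda\big(|\mu(\tilde q)-\mu(q)|^2+\|\tilde\om-\om\|_{L^2}^2\big)
\end{equation*}
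has a uniformly positive definite Hessian at its critical point $(q,\om)$. We fix $\Lambda$, and then $\eta$ so small that its value at $(q^\eps,\om^\eps)$ is at least $cY^2$. As $\mu(q^\eps)=y^\eps+O(\delta)$, we obtain
\begin{equation*}
\cK^\eps+cY^2\leq\cE+C(Z+\delta^2+\eps Y+R).
\end{equation*}
With \eqref{Rbound} and Young's inequality this gives
\begin{equation}\label{Coerc}
\cK^\eps+Y^2\leq C(|\cE|+Z+\delta^2).
\end{equation}

\noindent\textbf{2.} \emph{Derivative of $\cE$.} We have
\begin{equation*}
\frac d{dt}\cH^\eps(q,\om)=D_\xi\cV^\eps(q,\om)+\int\psi^\eps\cdot\partial_t\om,\qquad\int\psi^\eps\cdot\partial_t\om^\eps=\int(u^\eps\times\om^\eps)\cdot\curl\psi^\eps,
\end{equation*}
and $\langle D_\xi\mu^\eps,\xi\rangle=0$ by \eqref{Skew}. Using \eqref{NF1}--\eqref{NF3}, we find
\begin{equation}\label{dE}
-\cE'=\Phi^\eps(q^\eps,\om^\eps)-\Phi^\eps(q,\om)+O(R),
\end{equation}
where
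\begin{equation*}
\Phi^\eps(\tilde q,\tilde\om):=\langle\mu^\eps(\tilde q),\xi'\rangle-D_\xi\cV^\eps(\tilde q,\tilde\om)+\int\partial_t\psi^\eps\cdot\tilde\om+\int\big(K[\tilde\om+j^\eps(\tilde q)]\times\tilde\om\big)\cdot\curl\psi^\eps.
\end{equation*}
Note that the last integral vanishes at $(q,\om)$.

\medskip\noindent\textbf{3.} \emph{Cancellation of the linear terms.} We claim that $(q,\om)$ is a critical point of $\Phi^0$. The derivative with respect to $\tilde\om$ in a direction $\hat\om\in L^2_\sigma(\cC(t))$ is
\begin{equation*}
-\int D_\xi\cA[j]\cdot\hat\om+\int\big(\cA[\partial_t\om]+D_\xi\cA[j]\big)\cdot\hat\om+\int(K[\hat\om]\times\om)\cdot u.
\end{equation*}
It vanishes, because $\int\cA[\partial_t\om]\cdot\hat\om=\int(u\times\om)\cdot K[\hat\om]$ by \eqref{LimF}. The derivative with respect to $\tilde q$ in a direction $\zeta\in\g^N$ is
\begin{equation}\label{dq}
-\langle\mu,[\xi',\zeta]\rangle-D_\zeta D_\xi\cV-\int D_\zeta K[j]\cdot(u\times\om).
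\end{equation}
By \eqref{Skew} and \eqref{LimMu} we have $\langle\mu(q),[\xi,\zeta]\rangle+D_\zeta\cV(q,\om)=0$ at all times. We differentiate this identity in time, with $\zeta$ fixed, and use \eqref{LimMu} and \eqref{LimF}:
\begin{equation*}
-D_{[\xi,\zeta]}\cV+\langle\mu,[\xi',\zeta]\rangle+D_\xi D_\zeta\cV+\int D_\zeta K[j]\cdot(u\times\om)=0.
\end{equation*}
Since $D_\xi D_\zeta-D_{[\xi,\zeta]}=D_\zeta D_\xi$, this says that \eqref{dq} vanishes. The claim is proved, and \eqref{dE} gives
\begin{equation}\label{dE2}
|\cE'|\leq C(Y^2+\eps Y+R)\leq C(\cK^\eps+Y^2+\delta^2).
\end{equation}

\noindent\textbf{4.} \emph{The slow variables.} By \eqref{NF2}, \eqref{LimMu} and \eqref{Approx}, $|(y^\eps-\mu(q))'|\leq C(Y+\delta)$. By \eqref{NF3} and \eqref{Boot}, $\nabla u^\eps$ is bounded on $\cC(t)$ and $\|u^\eps-u\|_{H^1(\cC(t))}\leq C(Y+\delta)$. With \eqref{L2} we get
\begin{equation}\label{dZ}
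Z'\leq C(Z+Y^2+\delta^2).
\end{equation}
Now \eqref{Coerc}, \eqref{dE2}, \eqref{dZ} and Gronwall's lemma give $|\cE|+Z\leq C\delta^2$, hence $\cK^\eps+Y^2\leq C\delta^2$. Since $\cK^\eps\geq c\delta^2|\xi^\eps|^2$, this is \eqref{Rate}.\qed

\subsection{Conclusion. Proof of Theorem~\ref{Th1}}
Let $X^\eps$ and $X$ be the flows of $u^\eps$ and $u$, restricted to $\supp\om_0$. Let $T_\eps>0$ be the supremum of the times $T'\leq T$ such that on $[0,T']$ the solution exists and
\begin{equation*}
|q^\eps-q|+\|\om^\eps-\om\|_{H^2}+\|X^\eps-X\|_{L^\infty}\leq\eta.
\end{equation*}
On $[0,T_\eps)$ condition \eqref{Boot} holds, hence so does \eqref{Rate}. By \eqref{H3} and \eqref{NF3}, $\om^\eps$ is bounded in $H^3$, and by interpolation $\|\om^\eps-\om\|_{H^2}\leq C\delta^{1/3}$. Consequently $|u^\eps-u|\leq C\delta^{1/3}$ on $\cC(t)$. As $\nabla u$ is bounded there, $\|X^\eps-X\|_{L^\infty}\leq C\delta^{1/3}$.

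For small $\eps$ the sum above is thus at most $\eta/2$. By Theorem~\ref{ThCauchy} the solution extends beyond $T_\eps$, and by continuity $T_\eps=T$. The three convergences follow from these estimates and from \eqref{NF3}, in which $\kappa$ can be taken arbitrarily small.\qed

\section{Fast oscillations}

\subsection{Proof of Proposition~\ref{ProFast}}
Under \eqref{Boot2}, Proposition~\ref{ProNF} applies with a fixed $\kappa$. In particular $(y^\eps)'$ and $\|\partial_t\om^\eps\|_{L^2}$ are bounded. We define
\begin{equation*}
p_a^\eps:=\frac1\delta\Big(I_a(y^\eps)-I_a(\mu^\eps(q^\eps))\Big),\qquad\mathsf g^\eps_{ab}:=\frac1{\delta^2}\langle\cM^\eps(q)k_a(q),k_b(q)\rangle.
\end{equation*}
The matrix $\mathsf g^\eps$ does not depend on $q$, and $c\leq\mathsf g^\eps\leq C$ by Lemma~\ref{LemM}. By \eqref{NF1} we have $y^\eps-\mu^\eps(q^\eps)=O(\delta)$, and by \eqref{Approx} we have $dI_a(\mu^\eps)=k_a+O(\eps)$. Since $I_a$ is quadratic,
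\begin{equation}\label{pa}
p_a^\eps=\delta^{-1}\langle\cM^\eps\xi^\eps,k_a\rangle+O(\delta).
\end{equation}
Thus $p^\eps$ is bounded and $p^\eps(0)=O(\delta)$. By \eqref{Casimir} and \eqref{NF2},
\begin{equation}\label{dp}
\delta(p_a^\eps)'=\langle(y^\eps)',dI_a(y^\eps)\rangle=-\partial_a\cV(q^\eps,\om^\eps)+O(\delta).
\end{equation}

We decompose $\xi^\eps=\sum_a\alpha_ak_a(q^\eps)+\xi_\perp$, where $\xi_\perp$ is orthogonal to the $k_a$ for the scalar product $\cM^\eps$. Then \eqref{pa} gives $\alpha=\delta^{-1}(\mathsf g^\eps)^{-1}p^\eps+O(1)$. Together with \eqref{dp}, this yields
\begin{equation}\label{df}
\frac d{dt}f(t,q^\eps,p^\eps,\om^\eps)=\frac1\delta\cX^\eps f+\langle Df,\xi_\perp\rangle+O(1).
\end{equation}

We only know that $\xi_\perp=O(1/\delta)$, so the middle term has to be integrated by parts. Let $S^\eps(q)$ be the pseudo-inverse of $D\mu(q)$ followed by the projection $\xi\mapsto\xi_\perp$. It is bounded in $C^1$ on $\cQ$ uniformly in $\eps$. Indeed $D\mu$ has constant rank, and in the frames of the bodies $\delta^{-2}\cM^\eps$ is constant, bounded and uniformly positive. We have
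\begin{equation*}
\xi_\perp=S^\eps(q^\eps)\frac d{dt}\mu(q^\eps)=S^\eps(q^\eps)\big((y^\eps)'-z'\big),\qquad z:=y^\eps-\mu(q^\eps)=O(\delta).
\end{equation*}
The function $\beta(t):=S^\eps(q^\eps)^TDf$ is bounded, and $|\beta'|\leq C/\delta$. Therefore
\begin{equation*}
\int_0^t\langle Df,\xi_\perp\rangle=\int_0^t\langle(y^\eps)',\beta\rangle-\big[\langle z,\beta\rangle\big]_0^t+\int_0^t\langle z,\beta'\rangle=O(t+\delta).
\end{equation*}
Integrating \eqref{df} gives \eqref{Fast}.\qed

\subsection{Proof of Theorem~\ref{Th2}}

In case (i), let $\cQ$ be a small closed ball around $q_0$ on which $\partial_a\cV(\cdot,\om_0)$ has a strict sign for some $a$. In cases (ii) and (iii), let $\cQ$ be as in \eqref{Trap}. Let $\cC$ be a small compact neighborhood of $\supp\om_0$, and let $T_\eps\leq1$ be the largest time up to which the solution exists and satisfies \eqref{Boot2}. By Proposition~\ref{ProNF} and \eqref{H3}, on $[0,T_\eps]$ the velocity is bounded on $\cC$, $\|\om^\eps\|_{H^3}\leq\|\om_0\|_{H^3}+Ct$, and
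\begin{equation}\label{Slow}
\|\om^\eps-\om_0\|_{L^2}\leq Ct,\qquad|\mu(q^\eps)-\mu(q_0)|\leq C(t+\delta),\qquad\cV(q^\eps,\om_0)\leq E_0+C(t+\delta).
\end{equation}
The last inequality comes from \eqref{NF4}. By Theorem~\ref{ThCauchy}, there is therefore $T>0$, independent of $\eps$, such that $T_\eps<T$ is only possible if $q^\eps(T_\eps)\in\partial\cQ$.

\medskip\noindent\textbf{1.} \emph{Proof of \emph{(i)}.} After reducing $T$, the function $\partial_a\cV(q^\eps,\om^\eps)$ has a constant sign and stays away from $0$ for $t\leq\min(T,T_\eps)$. Then \eqref{Fast} with $f=p_a$ gives $\min(T,T_\eps)\leq C\delta$. For small $\eps$ we conclude that $T_\eps\leq C\delta$ and $q^\eps(T_\eps)\in\partial\cQ$.

\medskip\noindent\textbf{2.} \emph{Uniform lifespan and compactness.} By \eqref{Trap} and compactness, the function
\begin{equation*}
\max\big(|\mu(q)-\mu(q_0)|,\ \cV(q,\om_0)-E_0\big)
\end{equation*}
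has a positive minimum on $\partial\cQ$. After reducing $T$, \eqref{Slow} shows that $T_\eps\geq T$ for small $\eps$.

On $[0,T]$ the vorticities are bounded in $H^3$, supported in $\cC$ and uniformly Lipschitz in $L^2$. The functions $y^\eps$ are uniformly Lipschitz, and $\mu(q^\eps)-y^\eps=O(\delta)$. Along a subsequence, $\om^\eps\to\om$ in $C^0([0,T];H^2)$, $y^\eps\to y$ uniformly, $\mathsf g^\eps\to\mathsf g$, and the bounded sequence $(q^\eps,p^\eps)$ generates a Young measure $(\tilde\nu_t)$. Its $q$-marginal $\nu_t$ is carried by $\cQ\cap\mu^{-1}(y(t))$. By \eqref{NF3} and \eqref{Approx}, $u^\eps=K[\om^\eps]+K[j(q^\eps)]+O(\delta)$ on $\cC$. Passing to the limit in the vorticity equation gives \eqref{Avg}. Passing to the limit in \eqref{NF2} and using \eqref{DV} gives \eqref{Avg2}.

\medskip\noindent\textbf{3.} \emph{Invariance.} For $f=\frac12p\cdot(\mathsf g^\eps)^{-1}p+\cV(q,\om)$ we have $\cX^\eps f=0$, and the initial value is $E_0+O(\delta^2)$. So \eqref{Fast} gives the assertion on the support of $\tilde\nu_t$.

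Next take $f=\theta(t)\phi(q,p)$ with $\theta$ and $\phi$ smooth, multiply \eqref{Fast} by $\delta$, and pass to the limit. Let $\cX_t$ be the vector field of \eqref{Bounce}. Using a countable dense set of test functions, we get that for almost every $t$
\begin{equation*}
\int\cX_t\phi\,d\tilde\nu_t=0\qquad\text{for all smooth }\phi.
\end{equation*}
We cut $\cX_t$ off outside a neighborhood of the compact set $\supp\tilde\nu_t$, and apply this identity to the composition of $\phi$ with the flow. This shows that $\tilde\nu_t$ is invariant, and proves (ii).

\medskip\noindent\textbf{4.} \emph{Proof of \emph{(iii)}.} A zero of $\cX_t$ in $\supp\tilde\nu_t$ is of the form $(q,0)$ with $q\in\cQ$. By \eqref{Slow} and step 3 it satisfies
\begin{equation*}
|\nabla_s\cV(q,\om_0)|+|\cV(q,\om_0)-E_0|+|\mu(q)-\mu(q_0)|\leq Ct.
\end{equation*}
For regularly trapped data the left hand side has a positive minimum on $\cQ$. So if $T$ is small, $\cX_t$ has no zero in $\supp\tilde\nu_t$. On an orbit $\lambda\mapsto(q(\lambda),p(\lambda))$ in this support, $\dot s$ and $\ddot s$ never vanish together. Hence, for any given $\bar q$, the set $\{\lambda:q(\lambda)=\bar q\}$ is discrete. By invariance and Fubini's theorem,
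\begin{equation*}
\nu_t(\{\bar q\})=\int\Big(\int_0^1\mathbf 1_{\{q(\lambda)=\bar q\}}\,d\lambda\Big)\,d\tilde\nu_t=0.
\end{equation*}
Convergence in measure on a subinterval would make $\nu_t$ a Dirac mass there. This completes the proof.\qed

\appendix
\section{The Cauchy problems}\label{AppCauchy}

\begin{Lemma}\label{LemCauchy}
Let $\cC$ be the closure of a smooth bounded open set. Let $F$ and $v$ be $C^1$ maps from an open set $\mathcal U\subset\R^n\times L^2_\sigma(\cC)$ into $\R^n$ and into the divergence free fields of $C^4(\cC)$, respectively. Let $(z_0,\om_0)\in\mathcal U$, with $\om_0\in H^3$ supported in the interior of $\cC$. Then the system
\begin{equation*}
z'=F(z,\om),\qquad\partial_t\om=\curl\big((K[\om]+v(z,\om))\times\om\big)
\end{equation*}
has a unique local solution with these data such that $z$ is $C^1$ and $\om\in C^0_tH^3\cap C^1_tH^2$.
\end{Lemma}

\begin{proof}
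Given $(z^k,\om^k)$, define $z^{k+1}$ by integrating $F(z^k,\om^k)$, and $\om^{k+1}$ by solving the linear vorticity equation with velocity $K[\om^k]+v(z^k,\om^k)$. On a short time interval independent of $k$, the supports stay in the interior of $\cC$, the $H^3$ norms stay bounded by \eqref{H3}, and the iterates stay in a neighborhood of $(z_0,\om_0)$ where $F$ and $v$ are bounded and Lipschitz. By \eqref{L2} the scheme is a contraction in $C^0_t(\R^n\times L^2)$ on a shorter interval. The limit is bounded in $H^3$ and solves the system. Its continuity in $H^3$ follows from the linear equation, and uniqueness follows from \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThCauchy}]
Formula \eqref{Decomp} defines $u$ from $(q,\xi,\om)$. Since $\widetilde\cM^\eps$ is invertible, \eqref{yexact} defines $\xi$ from $(q,y^\eps,\om)$. These maps are smooth. To see this, transport the Neumann problem to a fixed domain by diffeomorphisms which depend smoothly on $q$, are rigid near the bodies, and equal the identity at distance $\kappa/8$ from the loops. The definition of $\xi$, equation \eqref{yprime} and the vorticity equation then form a system to which Lemma~\ref{LemCauchy} applies, with $z=(q,y^\eps)$.

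A classical solution conserves the circulations by Kelvin's theorem, so it solves this system. Conversely, for a solution of this system, $\partial_tu+(u\cdot\nabla)u$ is square integrable and curl free in $\cF$. Near the bodies it equals $\partial_tu+\frac12\nabla|u|^2$, so its circulations vanish and it is a gradient $-\nabla\pi$. Then \eqref{Defy}, \eqref{Reynolds} and \eqref{yprime} give \eqref{Newton}. Multiplying \eqref{Euler} by $u$ and using \eqref{Newton} gives the conservation of energy.

Finally, assume that the solution is $\kappa$-admissible, with $\om$ bounded in $H^2$, on a bounded interval. Then $\xi$ is bounded by Subsection~\ref{SubEnergy}, and $\om$ is bounded in $H^3$ by \eqref{H3}. So $(q,y^\eps,\om)$ has a limit at the end of the interval, with vorticity in $H^3$, and Lemma~\ref{LemCauchy} extends the solution.
\end{proof}

\section{Stable and trapped data. Proof of Proposition~\ref{ProData}}

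Assume first $N=1$ and fix a leaf $\cL$. The positions of the loop on $\cL$ lie in a cylinder around the axis. Let $B$ be a ball at positive distance from this cylinder. For $\phi\in C_c^\infty(B;\R^3)$ let
\begin{equation*}
V_\phi(q):=\cV(q,\curl\phi)=\int K[j(q)]\cdot\phi.
\end{equation*}
This function tends to $0$ at both ends of $\cL$. The field $K[j(q)]$ is analytic and not identically zero off the loop, so some $V_{\phi_0}$ takes a negative value. Hence there is a compact part $\cL'$ of $\cL$ such that $\min_{\cL'}V_{\phi_0}<\min_{\partial\cL'}V_{\phi_0}$.

We claim that $\phi\mapsto\nabla_sV_\phi(q)\in\R^2$ is onto for each $q\in\cL$. Otherwise $D_\zeta K[j(q)]=-[\zeta,K[j(q)]]$ would vanish in $B$ for some rigid field $\zeta\neq0$, hence everywhere off the loop by analyticity. Then $|K[j(q)]|$ would be locally constant along the trajectories of $\zeta$ off the loop. As the loop is not a circle, one of these trajectories meets it transversally, and $|K[j(q)]|$ tends to infinity along it. This contradiction proves the claim.

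By compactness there is a finite dimensional space $E$ of fields $\phi$ on which this map is onto for all $q\in\cL'$. By the parametric form of Sard's theorem, for almost every $\phi\in\phi_0+E$ the critical points of $V_\phi$ in the interior of $\cL'$ are nondegenerate. For such a $\phi$ close to $\phi_0$, the minimum of $V_\phi$ on $\cL'$ is attained at an interior point $\bar q$, and $(\bar q,\curl\phi)$ is stable.

For general $N$, take one such pair for each loop and translate the pairs far from each other. Their mutual interactions tend to $0$ in $C^2$ near the chosen positions, so the nondegenerate minimum persists.

Finally, let $(\bar q,\om_0)$ be any stable pair. Use coordinates $(s,y)$ near $\bar q=(0,\bar y)$, with $y=\mu(q)$. Let $\cQ:=\{|s|\leq a,\ |y-\bar y|\leq a'\}$, where $a$ and then $a'$ are so small that $\nabla_s^2\cV$ is positive definite on $\cQ$ and $\cV\geq\cV(\bar q,\om_0)+c$ for $|s|=a$, with $c>0$. For $y$ close to $\bar y$, the corresponding slice of $\cQ$ contains exactly one balanced position. It is stable, it depends smoothly on $y$, and it is the strict minimum of $\cV$ on the slice. These positions form the announced submanifold. Every other $q_0$ close to $\bar q$ satisfies \eqref{Trap}, and its energy $E_0$ is larger than the only critical value on its slice. It is therefore regularly trapped.\qed

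\end{document}
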